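\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

\title{Nonlinear stability of slow contraction and\\ the depth of the scalar field potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use energy estimates for the full Einstein-scalar equations to study which potentials $V(\phi)$ allow contraction to smooth an inhomogeneous universe. We prove that the contracting flat FRW solution on the three-torus, with the field rolling downhill, is nonlinearly stable up to the big crunch for \emph{every} smooth, nonpositive, nonincreasing potential. No bound on its growth or derivatives is needed. Whether the shear is erased depends on the depth of the potential: it is erased if $|V|$ grows at least like $e^{\sqrt6\phi/M_{\rm Pl}}$, and in general it survives if the exponent is smaller. This includes the critical exponential, whose stability was an open problem. Long-wavelength data with large shear are smoothed under the sharp condition $\lambda^2\Omega_\phi>6$, where $\lambda$ is the growth exponent of $|V|$. We also prove that smoothness survives the passage through a potential minimum and onto a positive plateau, with bounds that do not depend on the uphill slope.
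\end{abstract}

\section{Introduction}

A theory of the early universe has to explain why space is so nearly homogeneous, isotropic and flat. One candidate is slow contraction \cite{EWST}. A scalar field $\phi$ descending a negative potential has the equation of state
\begin{equation}
\epsilon=\frac{3\dot\phi^2}{\dot\phi^2+2V}>3 ,
\end{equation}
so its energy density grows faster than shear and spatial curvature as the universe contracts. We set $M_{\rm Pl}=1$ and take the field to move toward increasing $\phi$. For $V=-V_0e^{\lambda\phi}$, the homogeneous scaling solution is an attractor when $\lambda>\sqrt6$ \cite{HW,Lidsey}.

Numerical relativity indicates that the mechanism works far from Friedmann-Robertson-Walker (FRW) geometry \cite{GLPS,Cook,Robust}. The simulations also show that spatial gradients drop out of the dynamics, a property called ultralocality \cite{Ultra}. Kist and Ijjas \cite{KI} extended this work beyond exponential potentials. They concluded that $V<0$ and $|V'/V|\gtrsim5$ suffice for robust smoothing, and that the slope beyond a potential minimum is unconstrained. Their evidence consists of simulations and a frozen-coefficient analysis of the ultralocal equations. That analysis gives the criterion $|V'/V|>\sqrt6$ together with a two-sided bound on $V''/V$.

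The available theorems without symmetry cover two classes of potentials. In the first, the potential is negligible at the singularity. Here stability is due to Rodnianski and Speck \cite{RS} and Fournodavlos, Rodnianski and Speck \cite{FRS} for $V=0$. Oude Groeniger, Petersen and Ringstr\"om \cite{OPR} treat potentials that grow, with all their derivatives, at a subcritical exponential rate; see also \cite{FG}. The second class is the pure exponential with $\lambda>\sqrt6$. For it, Beyer, Garfinkle, Isenberg and Oliynyk \cite{BGIO} recently proved that small perturbations of the scaling solution are stable and isotropize, in every spacetime dimension $\ge3$. This is the result closest to ours. They list the critical case $\lambda=\sqrt6$ as unresolved. Neither class contains super-exponential potentials or steep potentials of varying slope, and neither gives estimates uniform in the length of a smoothing phase or the steepness of its exit.

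In this paper we prove, in $3+1$ dimensions, a stability theorem whose constants are uniform over a large class of potentials, including all nonpositive nonincreasing ones. It shows that the slope condition of \cite{KI} can be replaced by a condition on the depth $|V|$, and that no condition on $V''$ is needed. It also settles the critical case and covers the exit stage.

We use $\phi$ as the time coordinate, as in the long-wavelength formalism of Salopek and Bond \cite{SB} and in the stability proofs \cite{BO,BGIO}. From \cite{FRS} we take the Fermi-propagated frame and the strategy of interpolating between low-order ODE estimates and a growing high-order energy. Allowing large data with small normalized gradients follows \cite{OPR}. Using the constraints to cancel top-order terms is also an established device \cite{FRS,FG}. The new ingredient is a set of variables in which the equations contain no derivative of $V$. In the associated energy, $V'$ enters through one term, and this term is dissipative whenever the field moves downhill.

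Sec.~\ref{sec:scheme} introduces the variables, the initial data and the potentials. In Sec.~\ref{sec:depth} we state and prove the main theorem and locate the threshold for smoothing. Sec.~\ref{sec:exit} treats the exit, and Sec.~\ref{sec:concl} discusses what remains open. The field equations and the energy estimate are derived in the appendices.

\section{Analytic scheme and initial conditions}
\label{sec:scheme}

We study the equations
\begin{equation}
{\rm Ric}=d\phi\otimes d\phi+V(\phi)\,\mathbf g,\qquad \Box\phi=V'(\phi),
\end{equation}
for a spacetime metric $\mathbf g$ with spatial topology $\T=(\mathbb R/2\pi\mathbb Z)^3$. The potential and all initial data are smooth. We write $f_\pm=\max(\pm f,0)$.

\subsection{Analytic scheme}

We set $t=\phi$ and choose zero shift, so that $\mathbf g=-N^2dt^2+g$. Let $e_0=N^{-1}\partial_t$, and let $e_a=e_a^i\partial_i$ be a Fermi-propagated orthonormal frame tangent to the slices. Repeated frame indices are summed. The extrinsic curvature $K_{ab}=-\mathbf g(\nabla_{e_a}e_0,e_b)$ has trace $3|H|>0$ during contraction and trace-free part $\sigma_{ab}$. The connection coefficients are $\gamma_{abc}=\mathbf g(\nabla_{e_a}e_b,e_c)$.

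The field velocity is $\Pi=e_0\phi=1/N$, and the energy density is $\rho=\frac12\Pi^2+V$. We normalize by $h=\sqrt{\rho/3}$, which equals $|H|$ in flat FRW:
\begin{equation}
u=\ln h,\quad \kappa_{ab}=\frac{K_{ab}}h=\chi\delta_{ab}+\Sigma_{ab},\quad
\Gamma_{abc}=\frac{\gamma_{abc}}h,\quad E_a^i=\frac{e_a^i}h,\quad q_a=D_au .
\end{equation}
Here $D_a=E_a^i\partial_i$ and $\Sigma$ is trace-free. If $R$ is the scalar curvature of $g$ and $\cR=R/h^2$, the usual density parameters are
\begin{equation}
\Omega_\phi=\frac1{\chi^2},\qquad \Omega_s=\frac{|\Sigma|^2}{6\chi^2},\qquad \Omega_k=-\frac{\cR}{6\chi^2}.
\end{equation}
The Hamiltonian constraint says that they sum to one.

The potential enters the equations only through
\begin{equation}
\beta=\frac{\rho}{\rho-V}=\frac3\epsilon,\qquad r=\frac{\Pi}{2h}=\sqrt{\frac3{2\beta}} .
\end{equation}
Since $V$ is constant on each slice, these are functions of $(t,u)$. For every potential they obey
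\begin{equation}\label{eq:du}
\partial_u\beta=2\beta(1-\beta),\qquad \partial_ur=-(1-\beta)r .
\end{equation}
Spatial differentiation therefore never produces a derivative of $V$.

The full system is given in Appendix~\ref{app:eq}. To describe its ultralocal part, define
\begin{equation}
\ell=-\ln\frac{\sqrt{\det g}}{\sqrt{\det g_0}},\qquad S=u-u_0-\ell ,
\end{equation}
where a subscript $0$ on a field denotes its value at $t=0$. In FRW, $e^S\propto a^3|H|$. Then
\begin{gather}
\partial_tu=\chi r,\qquad \partial_t\ell=\beta\chi r,\qquad \partial_tS=(1-\beta)\chi r,\label{eq:ulS}\\
\partial_t(e^S\Sigma)=e^Sr\,\cG^\circ,\qquad \chi^2=1+\tfrac16|\Sigma|^2-\tfrac16\cR .\label{eq:shear}
\end{gather}
Here $\cG^\circ$ is the trace-free part of a tensor $\cG$ that, like $\cR$, is quadratic in $(E,\Gamma,q)$ and their first derivatives.

\subsection{Initial conditions}

As in the simulations of \cite{KI}, we start on a slice with $\phi=0$. Corollary~\ref{cor:frw} removes this restriction near FRW. We assume $\Pi>0$, $\rho>0$ and $\chi>0$, and we choose the unit of length so that $\min h_0=1$. The potential is measured in the same unit. A solution of the constraints is called \emph{$(M,\mu)$-data} if, in some orthonormal frame,
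\begin{equation}\label{eq:data}
\|(u,\kappa,\Gamma,q,E)\|_{H^{n_0}}\le M,\qquad \|(E,\Gamma)\|_{L^\infty}\le\mu .
\end{equation}
The order $n_0$ is fixed in Theorem~\ref{thm:main}. The bound $M\ge1$ is arbitrary. The small parameter $\mu$ measures the Hubble radius against the wavelength of the inhomogeneities.

Such data can be far from FRW. Take any metric $\hat g$ on $\T$, a transverse-traceless tensor $\hat\sigma$, and a constant $H_0>0$ with $|\hat\sigma|^2<6H_0^2$. For large $L$, put $g=L^2\hat g$ and $K=L^2(\hat\sigma+H_0\hat g)$. The momentum constraint holds, and the Hamiltonian constraint determines $\Pi$. Then $M$ stays bounded and $\mu=O(1/L)$, while $\Omega_s=|\hat\sigma|^2/6H_0^2$ can vary at order one.

\subsection{Potentials}

We measure the depth of the potential by
\begin{equation}
I(\phi)=1+\frac12\int_0^\phi\sqrt{V_-}\,d\phi' .
\end{equation}
For $p\ge0$, we call $V$ \emph{$(p,M)$-admissible} if there is a $\phi_*\in(0,\infty]$ such that, with $I_*=I(\phi_*)$,
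\begin{gather}
V\le0\ \text{ on }[0,\phi_*),\qquad V\le I_*^2\ \text{ on }[\phi_*,\infty),\label{eq:V1}\\
\int_0^\phi\frac{(V')_+}{3I^2-V}\,d\phi'\le M+p\,\big(\phi+\ln I(\phi)\big)\quad\text{for all }\phi\ge0 .\label{eq:V2}
\end{gather}
Condition \eqref{eq:V2} restricts only the uphill parts. Every nonpositive nonincreasing potential is $(0,1)$-admissible with $\phi_*=\infty$. Any negative potential with $V'\le p|V|$ is $(p,1)$-admissible. Potentials with an arbitrarily steep uphill wall are treated in Sec.~\ref{sec:exit}.

\section{Robustness and the depth of the potential}
\label{sec:depth}

\subsection{Main result and worked examples}

\begin{theorem}\label{thm:main}
For each $p\ge0$ there are an integer $n_0$ and a number $\eta>0$, depending only on $p$, with the following property. Let $V$ be $(p,M)$-admissible, and consider $(M,\mu)$-data with $\mu\le\mu_0$. Assume one of the following.
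\begin{itemize}
\item[\rm(I)] Small shear: $|\Sigma_0|\le\eta/2$.
\item[\rm(II)] Deep potential: initially $\Omega_\phi\ge\omega>0$ everywhere; $I(\phi)\ge e^{\lambda\phi/2}/M$ on $[0,\phi_*)$, where $\lambda>0$ and $\lambda^2\omega>6$; and $\phi_*\ge\phi_1$. In this case fix any $s$ with $0<s<1-\sqrt{6/(\lambda^2\omega)}$.
\end{itemize}
Then:
\begin{itemize}
\item[\rm(a)] The future maximal globally hyperbolic development is $[0,\infty)\times\T$, with $t=\phi$. We have $h\ge\max(I(t),e^{\sqrt{3/2}\,t-1})$ and $\frac34\le\chi\le C$. Every future-inextendible causal curve has finite length, and the curvature diverges along it.
\item[\rm(b)] The evolution is ultralocal: $|E|+|\Gamma|+|q|\le C\mu h^{-3/5}$ and $|\Omega_k|\le C\mu h^{-1}$.
\item[\rm(c)] At all times $|e^S\Sigma-\Sigma_0|\le C\mu$. Along each worldline $x={\rm const}$, $S$ is nondecreasing while $V\le0$, and it never falls by more than $\frac12\ln\frac32$.
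\item[\rm(d)] In case {\rm(II)}, $\Omega_s(t,x)\le C\,h(\min(t,\phi_*),x)^{-2s}$.
\end{itemize}
The positive constants $\mu_0$, $\phi_1$ and $C$ depend only on $p$ and $M$, and in case {\rm(II)} on $\lambda,\omega,s$. They do not otherwise depend on $V$.
\end{theorem}

The following examples illustrate case (II) with $\phi_*=\infty$.
\begin{itemize}
\item \emph{Steep potentials.} If $V<0$ and $V'/V\ge\lambda$, then $|V|\ge|V(0)|e^{\lambda\phi}$ and the theorem applies, whatever $V''$ may be. The value $\lambda=5$ of \cite{KI} smooths all sufficiently long-wavelength downhill data with $\min\Omega_\phi>6/25$. The shear may thus make up any fraction below $76\%$ of the initial budget.
\item \emph{Super-exponentials.} For $V=-V_0e^{\phi^2/m^2}$, or any faster descent, every $\lambda$ is allowed. Any positive lower bound on $\Omega_\phi$ then suffices.
\item \emph{Staircases.} A nonincreasing $V\le-V_0e^{\lambda\phi}$ can be constant outside a set of arbitrarily small measure. It violates every slope condition and still smooths.
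\item \emph{Modulated potentials.} The potential $V=-V_0e^{\lambda\phi}(1+b\cos k\phi)$ with $|b|<1$ is covered, even if it has infinitely many local minima.
\end{itemize}

\subsection{Proof of the main result}

We measure elapsed $e$-folds by the fastest point of each slice:
\begin{equation}
\bar r(t)=\max\Big(\sqrt{3/2},\ \max_xr\Big),\qquad \tau(t)=\int_0^t\bar r\,dt'\ \ge\ \sqrt{3/2}\;t .
\end{equation}
With $F=e^{\tau/2}E$, define
\begin{gather}
\cE_n^2=1+\sum_{|\alpha|=n}\int_{\T}\Big(|\partial^\alpha u|^2+|\partial^\alpha F|^2+|\partial^\alpha\kappa|^2+\tfrac12|\partial^\alpha\Gamma|^2+\beta^2|\partial^\alpha q|^2\Big)dx,\\
X=\|(\kappa,\Gamma,q,F)\|_{L^\infty},\qquad j=\max_x\frac{(V')_+}{\rho-V},\\
\Lambda=1+\|\partial u\|_{L^\infty}+\|(\kappa,\Gamma,q,F)\|_{C^1}+\frac{\max_x\beta}{\min_x\beta},
\end{gather}
where $\partial$ denotes spatial coordinate derivatives. The next lemma is proved in Appendix~\ref{app:energy}.

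\begin{lemma}\label{lem:energy}
There is an absolute constant $A_0$, and for each $n\ge2$ there are constants $C_n,d_n\ge1$ depending only on $n$, such that every smooth solution with $0<\beta\le\frac32$ satisfies
\begin{equation}\label{eq:energy}
\frac{d\cE_n}{dt}\le\Big[A_0(1+X)^2\,\bar r+j+C_n\Lambda^{d_n}e^{-\tau/2}\,\bar r\Big]\cE_n+C_n\Lambda^{d_n}\bar r .
\end{equation}
\end{lemma}

Below, $c$ denotes absolute constants and $C$ denotes constants with the dependence stated in the theorem. We first set $A=25A_0+3p+1$. We then choose $n_0$ so that $\theta=4/(n_0-1)$ obeys $\theta(2A+1)\le1/80$. Finally we choose $\eta$ so that
\begin{equation}\label{eq:eta}
c\eta\le\min\big(1/80,\ 1/(4d_{n_0})\big)
\end{equation}
for each of the finitely many $c\ge1$ that multiply $\eta$ below. The constant $\mu_0$ is chosen last. We will use the Sobolev and interpolation inequality
\begin{equation}\label{eq:interp}
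\|f\|_{C^2}\le C\|f\|_{H^4}\le C\|f\|_{L^\infty}^{1-\theta}\|f\|_{H^{n_0-1}}^\theta .
\end{equation}

Smooth data have a smooth development that is geometrically unique \cite{CBG,Ring}. Since $\Pi>0$, our gauge exists near the initial slice. Let $[0,T)$ be the maximal interval on which the solution exists in this gauge with $\rho>0$ and
\begin{equation}\label{eq:boot}
\chi\ge\tfrac34,\qquad \|(E,\Gamma,q)\|_{C^2}\le\mu^{1/2}e^{-3\tau/5}.
\end{equation}
For small $\mu$, both inequalities are strict at $t=0$, by \eqref{eq:data}, \eqref{eq:interp} and \eqref{eq:shear}. Hence $T>0$. We will improve \eqref{eq:boot} and conclude that $T=\infty$.

\paragraph{Step 1: growth of the density.}
By \eqref{eq:ulS}, $h$ is increasing and $\partial_th=\frac12\chi\Pi\ge\frac12\sqrt{V_-}$. Thus $h\ge I(t)$, and \eqref{eq:V1} gives $\beta\le\frac32$. More precisely, $(\beta-1)_+\le\psi(u)$, where
\[
\psi(u)=\frac{I_*^2}{3e^{2u}-I_*^2}\quad\text{for }u\ge\ln I_*,\qquad \psi=0\quad\text{otherwise},
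\]
and $\psi\equiv0$ if $\phi_*=\infty$. We have $\int\psi\,du\le\frac12\ln\frac32$. Since $dS=(1-\beta)\,du$ along worldlines,
\begin{equation}\label{eq:Smono}
e^{S(t')-S(t)}\le\sqrt{3/2}\qquad(t'\le t),
\end{equation}
and $S$ is nondecreasing while $V\le0$.

The formulas \eqref{eq:G} and \eqref{eq:ham} for $\cG$ and $\cR$, together with \eqref{eq:du} and \eqref{eq:boot}, give
\begin{equation}\label{eq:err}
|\cG|+|\cR|+|\partial\cR|\le c\mu e^{-6\tau/5},\qquad |\partial\cG|\le c\mu e^{-6\tau/5}(1+|\partial u|).
\end{equation}
By \eqref{eq:shear}, $\chi\ge1-c\mu e^{-6\tau/5}$. This improves the first bound in \eqref{eq:boot}.

Next consider a point where $u$ attains its spatial minimum $u_{\min}(t)$. If $V\le0$, then $r=\bar r$ there. If $V>0$, then $\bar r=\sqrt{3/2}=r\sqrt\beta\le r\beta$. In both cases, for almost every $t$,
\[
(1-c\mu e^{-6\tau/5})\,\bar r\le\big(1+\psi(u_{\min})\big)\frac{du_{\min}}{dt}.
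\]
Integration gives
\begin{equation}\label{eq:ulow}
u\ge\tau-1 .
\end{equation}

\paragraph{Step 2: the shear becomes small.}
Integrating \eqref{eq:shear} with \eqref{eq:Smono} and \eqref{eq:err} yields
\begin{equation}\label{eq:crude}
|\Sigma|\le e^{-S}|\Sigma_0|+c\mu .
\end{equation}
In particular, $|\Sigma|+\chi\le C$. We claim that there is a $\tau_1\le C$ such that
\begin{equation}\label{eq:small}
|\Sigma|\le\eta\qquad\text{whenever }\tau\ge\tau_1 .
\end{equation}
In case (I) this holds with $\tau_1=0$, because $\frac12\sqrt{3/2}<1$.

In case (II), first let $t\le\phi_*$, so that $\beta\le1$ and $S\ge0$. Then \eqref{eq:crude} and the Hamiltonian constraint give
\[
\chi^2\le\chi_0^2+C\mu\le\omega^{-1}+C\mu\le(1-s)^2\lambda^2/6 .
\]
Hence $\partial_t\ell=\chi\sqrt{3\beta/2}\le(1-s)\lambda/2$. Since $\lambda t/2\le\ln I+\ln M\le u+\ln M$, we get $\ell\le(1-s)u+C$, that is, $S\ge su-C$. With \eqref{eq:Smono} this extends to all times in the form
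\begin{equation}\label{eq:Slow}
S(t,x)\ge s\,u(\min(t,\phi_*),x)-C .
\end{equation}
It follows that $|\Sigma|\le C\max(e^{-s\tau},e^{-s\lambda\phi_*/2})+c\mu$. Taking $\tau_1$ and $\phi_1$ large proves \eqref{eq:small}.

For $\tau\ge\tau_1$ we now have $\chi\le1+\eta$. Together with $\partial_tu\le\chi\bar r$ and \eqref{eq:ulow}, this gives
\begin{equation}\label{eq:u}
\tau-1\le u\le C+(1+\eta)\tau,\qquad \int_0^t\|\Sigma\|_{L^\infty}(1+\|\Sigma\|_{L^\infty})\,\bar r\,dt'\le C+2\eta\tau .
\end{equation}

\paragraph{Step 3: first derivatives.}
Differentiating \eqref{eq:ulS} and \eqref{eq:shear} in space, and using \eqref{eq:du}, we obtain
\begin{gather*}
\partial_t(e^S\partial u)=e^Sr\,\partial\chi,\qquad
\chi\,\partial\chi=\tfrac16\Sigma_{ab}\partial\Sigma_{ab}-\tfrac1{12}\partial\cR,\\
\partial_t(e^S\partial\Sigma)=e^S\Big(-\Sigma\,\partial\big[(1-\beta)\chi r\big]+\partial(r\cG^\circ)\Big).
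\end{gather*}
Also $|\partial[(1-\beta)\chi r]|\le cr(|\partial\chi|+\chi|\partial u|)$. So $Z=|\partial u|+|\partial\Sigma|$ satisfies
\[
\partial_t(e^SZ)\le e^S\bar r\Big[c|\Sigma|(1+|\Sigma|)Z+C\mu e^{-6\tau/5}(1+Z)\Big].
\]
Gronwall's inequality, \eqref{eq:Smono} and \eqref{eq:u} give $Z\le Ce^{c\eta\tau}$, and the same bound follows for $\partial\chi$. Moreover $|\partial_u\ln\beta|\le2$, and by \eqref{eq:u} the spatial oscillation of $u$ is at most $C+\eta\tau$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda\le Ce^{c\eta\tau}.
\end{equation}

\paragraph{Step 4: pointwise decay.}
Let $P=e^{2u/3+S/3}$, so that $\partial_t\ln P=(1-\beta/3)\chi r$. Equations \eqref{eq:E} and \eqref{eq:Gamma} imply
\[
|\partial_t(PE)|\le c\bar r|\Sigma|\,P|E|,\qquad
|\partial_t(P\Gamma)|\le c\bar rP\big(|\Sigma||\Gamma|+|E||\partial\kappa|+|\kappa||q|\big).
\]
For $t'\le t$ and $\tau'=\tau(t')$, \eqref{eq:Smono} and \eqref{eq:u} give $P(t')/P(t)\le Ce^{-\frac23(\tau-\tau')+\eta\tau}$. The first inequality then yields $|E|\le C\mu e^{-(2/3-c\eta)\tau}$. By \eqref{eq:Lambda}, a bound of the same form holds for $q_a=E_a^i\partial_iu$ and for $|E||\partial\kappa|$. The second inequality now gives $|\Gamma|\le C\mu(1+\tau)e^{-(2/3-c\eta)\tau}$. In view of \eqref{eq:eta},
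\begin{equation}\label{eq:decay}
|E|+|\Gamma|+|q|\le C\mu e^{-5\tau/8}.
\end{equation}

\paragraph{Step 5: high derivatives.}
We have $X\le C$ at all times and $X\le4$ for $\tau\ge\tau_1$. By \eqref{eq:Lambda} and \eqref{eq:eta}, $\Lambda^{d_{n_0}}\le Ce^{\tau/4}$. Since $\rho\ge3I^2$, condition \eqref{eq:V2} and \eqref{eq:u} give
\[
\int_0^tj\,dt'\le M+p(t+u_{\min})\le C+3p\tau .
\]
Lemma~\ref{lem:energy} and Gronwall's inequality therefore yield $\cE_{n_0}\le Ce^{A\tau}$. Combined with the pointwise bounds, this gives $\|(E,\Gamma,\partial u)\|_{H^{n_0-1}}\le Ce^{A\tau}$. Now \eqref{eq:interp}, \eqref{eq:Lambda} and \eqref{eq:decay} imply
\[
\|(E,\Gamma)\|_{C^2}\le C\mu^{1-\theta}e^{(-5/8+\theta(A+1))\tau},\qquad
\|\partial u\|_{C^2}\le Ce^{(c\eta+\theta A)\tau}.
\]
We estimate $q=E\,\partial u$ as a product, which avoids dividing by the possibly small weight $\beta$. Since $\theta(2A+1)+c\eta\le\frac1{40}=\frac58-\frac35$,
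\[
\|(E,\Gamma,q)\|_{C^2}\le C\mu^{1-\theta}e^{-3\tau/5}\le\tfrac12\mu^{1/2}e^{-3\tau/5}
\]
for small $\mu_0$. This improves the second bound in \eqref{eq:boot}.

\paragraph{Step 6: continuation and conclusions.}
Suppose $T<\infty$. As $\rho\ge3$ and $V$ is smooth, $\bar r$, $\tau$, $u$, $j$, $1/\beta$ and $\Lambda$ are bounded on $[0,T)$. Lemma~\ref{lem:energy} then bounds $\cE_n$ for every $n$. By the evolution equations, all fields extend smoothly to $t=T$. The limiting frame is nondegenerate because $|\det e_a^i|$ is $e^\ell$ times its initial value, and $\Pi=2rh\ge2$. Local existence and uniqueness extend the solution past $T$. The improved bounds keep \eqref{eq:boot} valid there, a contradiction. Hence $T=\infty$.

The lapse obeys $N\le1/(2h)\le\frac12e^{1-\sqrt{3/2}\,t}$, so future causal curves have finite length. The squared trace-free Ricci tensor equals $\frac34\Pi^4\ge12h^4$ and diverges as $t\to\infty$. The slices are compact, so $t\to\infty$ along every future-inextendible causal curve. Thus the solution has no $C^2$ extension to the future, which proves (a).

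Part (b) follows from \eqref{eq:decay}, \eqref{eq:err} and \eqref{eq:u}. For (c), note that $e^S\le e^u\le Ce^{(1+\eta)\tau}$ and $1+\eta<\frac65$. The right side of the shear equation in \eqref{eq:shear} is therefore integrable in time, with integral at most $C\mu$. Part (d) follows from (c) and \eqref{eq:Slow}. \qed

\subsection{The threshold for smoothing}

By Theorem~\ref{thm:main}(c), the shear is erased wherever $S\to\infty$. Where $|\Sigma_0|>C\mu$, this is also necessary. We now translate this into conditions on $V$.

\begin{theorem}\label{thm:threshold}
Consider a solution given by Theorem~\ref{thm:main}.
\begin{itemize}
\item[\rm(a)] If $\int_0^\infty V_-e^{-\sqrt6\phi}d\phi<\infty$, then $\liminf_{t\to\infty}\Omega_s(t,x)>0$ at every $x$ with $|\Sigma_0(x)|>C\mu$.
\item[\rm(b)] Let $V\le0$ be nonincreasing with $\limsup_{\phi\to\infty}\phi^{-1}\ln|V|>\lambda>0$. If initially $\Omega_\phi\ge\omega>6/\lambda^2$, and $\mu$ is small depending also on $\lambda$ and $\omega$, then $\Omega_s\to0$ uniformly.
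\item[\rm(c)] Let $V\le-ve^{\sqrt6\phi}$ for all $\phi\ge0$, with $v>0$. If $|\sigma_0|^2\le v$ and $\mu\le\mu_1\min(1,\sqrt v)$, then $\Omega_s\le C_v/(1+t)$. Here $\mu_1>0$ has the same dependence as $\mu_0$.
\end{itemize}
Moreover, the condition $\lambda^2\omega>6$ in Theorem~\ref{thm:main} is sharp. If $\lambda>0$, $0<\omega<1$ and $\lambda^2\omega<6$, then for small $V_0>0$ the potential $-V_0e^{\lambda\phi}$ has a Bianchi~I solution that starts with $\Omega_\phi=\omega$ and $\Pi>0$ and does not isotropize.
\end{theorem}

\begin{proof}
Put $z=V_-/\rho$. Where $V\le0$, \eqref{eq:ulS} reads
\begin{equation}\label{eq:Sz}
\partial_tS=\sqrt{3/2}\;\frac{\chi z}{\sqrt{1+z}},
\end{equation}
and elsewhere $\partial_tS\le0$.

(a) Theorem~\ref{thm:main}(a) gives $z\le cV_-e^{-\sqrt6t}$. So $S$ is bounded above, and $|\Sigma|\ge e^{-S}(|\Sigma_0|-C\mu)$ stays away from zero.

(b) As in Step 2, $\chi\le\lambda/\sqrt6$ and $\ell\le\lambda t/2$. Since $V$ is monotone, $h(t+1,x)\ge I(t+1)\ge\frac12\sqrt{|V(t)|}$. Hence $\min_xS$ is unbounded. It is also nondecreasing, so it tends to infinity.

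(c) By Theorem~\ref{thm:main}(c), $|\sigma|\le e^\ell(\sqrt v+C\mu)$. For small $\mu_1$ this gives $\frac12|\sigma|^2\le\frac23ve^{2\ell}$. Let $J=2\ell-\sqrt6\,t$, which vanishes initially. As long as $J\le\ln\frac32$, we have $\frac12|\sigma|^2\le|V|$, and therefore
\[
\chi^2=1+\frac{|\sigma|^2}{2\rho}-\frac\cR6\le\frac1\beta+c\mu e^{-t},\qquad
\partial_tJ=\sqrt6\,\big(\chi\sqrt\beta-1\big)\le c\mu e^{-t}.
\]
By continuity, $J\le c\mu$ for all time. Since $h=h_0e^{S+\ell}$, it follows that $z\ge ve^{-2S}/C$. Now $S\ge0$ and $z/\sqrt{1+z}$ is increasing in $z$. So \eqref{eq:Sz} gives $\partial_tS\ge c_ve^{-2S}$ for some $c_v>0$. Hence $e^{2S}\ge1+2c_vt$, which proves (c).

For sharpness, take $h_0=1$ and $\chi_0=\omega^{-1/2}$, and choose $\chi_1$ with $\max(1,\lambda/\sqrt6)<\chi_1<\chi_0$. In Bianchi~I, $\chi^2=1+(\chi_0^2-1)e^{-2S}$ exactly. While $\chi\ge\chi_1$, we have $u\ge\sqrt{3/2}\,\chi_1t$, so $z\le\frac13V_0e^{-(\sqrt6\chi_1-\lambda)t}$. By \eqref{eq:Sz}, $S=O(V_0)$ uniformly in $t$. For small $V_0$, $\chi$ therefore never reaches $\chi_1$, and $\Omega_s\ge1-\chi_1^{-2}$ forever. Enlarging the torus makes $\mu$ as small as desired.
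\end{proof}

Because the constants in Theorem~\ref{thm:main} are independent of $V$, we may restart the evolution at any late time. This removes the conditions on $\mu$ and on the initial slice for data near FRW.

\begin{corollary}\label{cor:frw}
Let $V\le0$ and $V'\le0$ for $\phi\ge0$. Consider any contracting flat FRW solution on $\T$ that starts at $\phi=0$ with $\dot\phi>0$. Every solution whose data are sufficiently close to it in a high Sobolev norm, with $\phi$ not necessarily constant, satisfies Theorem~\ref{thm:main}{\rm(a)--(c)} to the future of a level set of $\phi$, after a shift of $\phi$ and a change of units. If in addition
\[
\limsup_{\phi\to\infty}\phi^{-1}\ln|V|>\sqrt6\qquad\text{or}\qquad\liminf_{\phi\to\infty}e^{-\sqrt6\phi}|V|>0,
\]
then $\Omega_s\to0$ and $\Omega_k\to0$ uniformly.
\end{corollary}

\begin{proof}
The FRW solution obeys $\partial_th=\frac12\sqrt{6h^2+2|V|}$, so it exists for all $t\ge0$. It has $\ell\le\sqrt{3/2}\,t\le u-u_0$, so $|E|\propto e^{\ell/3}/h\to0$. At a late time $\phi_2$, shift $\phi$ by $\phi_2$ and rescale so that $h=1$. The new potential is again nonpositive and nonincreasing. The data have $u=0$, $\kappa=\delta$ and $\Gamma=q=0$. They satisfy \eqref{eq:data} strictly, with an absolute $M$ and with $\mu$ as small as we wish.

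By Cauchy stability \cite{Ring}, a nearby solution contains the level set $\phi=\phi_2$ as a Cauchy surface, and the induced data are close to these. Case (I) of Theorem~\ref{thm:main} applies. Under the first growth condition we use Theorem~\ref{thm:threshold}(b), with $\omega$ close to $1$. Under the second, we may take $v$ to be a fixed multiple of $e^{\sqrt6\phi_2}/h(\phi_2)^2$. On the background, $|E|/\sqrt v=O(e^{-\sqrt6\phi_2/3})$ and $\sigma=0$. So Theorem~\ref{thm:threshold}(c) applies for large $\phi_2$ and small perturbations.
\end{proof}

For $V=-V_0e^{\sqrt6\phi}$, the corollary proves both stability and isotropization. After reversing time, this resolves the critical case left open in \cite{BGIO} for negative potentials in $3+1$ dimensions. For the power laws $V=-V_0\phi^n$ simulated in \cite{KI}, it proves stability. Theorem~\ref{thm:threshold}(a) shows that power laws in general leave a nonzero residual shear, although it can be very small.

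\section{Graceful exit and the uphill wall}
\label{sec:exit}

In a realistic model the descent ends at a minimum. The field then climbs to a plateau, or over a barrier toward a local minimum of positive height. A steep wall makes the derivatives of $V$ large, so estimates that involve them cannot be uniform in the slope. Condition \eqref{eq:V2} can instead be checked from the height of the climb alone.

\subsection{General conditions for the exit}

\begin{theorem}\label{thm:exit}
Let $V\le0$ and $V'\le0$ on $[0,\phi_*]$, with $\phi_*<\infty$. Write $V_*=V(\phi_*)$ and assume, for some $L\ge1$, that
\begin{equation}\label{eq:exit}
\int_{\phi_*}^\infty(V')_+\,d\phi\le|V_*|+I_*^2,\qquad |V_*|\le LI_*^4 .
\end{equation}
Then $V$ is $(2,M)$-admissible for every $M\ge\max(1,\ln2L)$. Under the hypotheses of case {\rm(II)} of Theorem~\ref{thm:main}, for all $t\ge\phi_*$,
\begin{equation}
\Omega_s(t,x)\le C\,h(\phi_*,x)^{-2s}\le Ce^{-s\lambda\phi_*},\qquad |\Omega_k|\le C\mu h^{-1}.
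\end{equation}
Neither $C$ nor $\mu_0$ depends on $\phi_*$ or on the uphill slope. If $V$ is bounded below, then $\epsilon\to3$ and $\Sigma$ converges, both uniformly in $x$.
\end{theorem}

\begin{proof}
For $\phi\ge\phi_*$, put $\widehat V=V_*+\int_{\phi_*}^\phi(V')_+$. Then $V\le\widehat V\le I_*^2$, which gives \eqref{eq:V1}. The integral in \eqref{eq:V2} vanishes up to $\phi_*$. Afterwards it is at most
\[
\int_{\phi_*}^\infty\frac{\widehat V'}{3I_*^2-\widehat V}\,d\phi\le\ln\frac{3I_*^2+|V_*|}{2I_*^2}\le\ln2L+2\ln I_* .
\]
So $V$ is admissible, and the bounds follow from Theorem~\ref{thm:main}(b) and (d). If $V$ is bounded, then $|1-\beta|\le|V|/(2h^2)\to0$, and $S=\int(1-\beta)\,du$ converges uniformly. So does $e^S\Sigma$, by Step 6.
\end{proof}

The first condition in \eqref{eq:exit} permits a plateau, or a barrier followed by a positive local minimum, with a height up to $I_*^2$. In case (II) this is exponentially large in $\phi_*$. The second condition excludes only a minimum that is both extremely deep and extremely narrow.

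\subsection{Worked example}

With our sign convention for $\phi$, the exit potential of \cite{KI} is
\begin{equation}
V=-V_0e^{\phi/m}f(\phi)+V_{\rm DE},\qquad f(\phi)=\frac12\Big(1+\tanh\frac{\phi_c-\phi}{m_*}\Big).
\end{equation}
Take $0<m_*\le m$ and $\phi_c$ large, and place the origin of $\phi$ so that $0\le V_{\rm DE}\le V_0/4$. At the unique minimum, $f(\phi_*)=1-m_*/2m\ge\frac12$. On $[0,\phi_*]$ we therefore have
\[
\tfrac14V_0e^{\phi/m}\le|V|\le V_0e^{\phi/m},\qquad I(\phi)\ge\min\big(1,\tfrac12m\sqrt{V_0}\big)\,e^{\phi/2m}.
\]
The total climb is $|V_*|+V_{\rm DE}$. Thus \eqref{eq:exit} and the depth condition hold with $\lambda=1/m$, with constants that depend only on $m$ and $V_0$.

Consequently, sufficiently long-wavelength downhill data with $\min\Omega_\phi>6m^2$ are smoothed and remain smooth on the plateau. This holds uniformly as $m_*\to0$, when the wall becomes vertical, and as $\phi_c\to\infty$, when the smoothing phase becomes arbitrarily long.

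\section{Conclusion}
\label{sec:concl}

We have shown that the stability of a contracting FRW universe with a downhill scalar field does not depend on the shape of a nonpositive nonincreasing potential. The shape decides only whether the shear is erased. The relevant property is the growth of $|V|$, and the threshold is $e^{\sqrt6\phi}$. For long-wavelength data with large shear, the numerical criterion $|V'/V|\gtrsim5$ is replaced by the sharp condition $\lambda^2\Omega_\phi>6$. The resulting smoothness survives an exit of any steepness.

Our theorems do not cover all the initial conditions simulated in \cite{KI}. We require the gradient parameter $\mu$ to be small, and we have not computed $\mu_0$. We also require the field to move downhill everywhere at the start. Data for which it moves uphill in part of space, where the simulations find spikes and mixed final states, need a different time coordinate. Finally, we work within classical general relativity, so the solutions end in a crunch. The bounds of Theorem~\ref{thm:exit} describe the state in which a bounce mechanism would take over.

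\appendix

\section{Evolution and constraint equations}
\label{app:eq}

Let $f_a=e_a\ln N$, and in this appendix let $\nabla$ and $R_{ab}$ be the connection and Ricci tensor of $g$. In a Fermi-propagated frame with zero shift, the standard $3+1$ equations are (compare \cite{FRS})
\begin{align*}
e_0(e_a^i)&=K_{ac}e_c^i,\qquad e_0\Pi=K_{cc}\Pi-V',\\
e_0K_{ab}&=K_{cc}K_{ab}-V\delta_{ab}+R_{ab}-\nabla_af_b-f_af_b,\\
e_0\gamma_{abc}&=K_{ad}\gamma_{dbc}+\nabla_cK_{ab}-\nabla_bK_{ac}+f_cK_{ab}-f_bK_{ac}.
\end{align*}
Here $R_{ab}=e_c\gamma_{abc}-e_a\gamma_{cbc}+\gamma*\gamma$, where $*$ denotes a sum of contractions. The constraints are
\[
R+(K_{cc})^2-|K|^2=2\rho,\qquad \nabla_aK_{ab}=e_bK_{cc}.
\]

In the equation for $\rho$ the slope cancels, and $\partial_t\rho=K_{cc}\Pi$. This is $\partial_tu=\chi r$. Since $N^{-2}=2(\rho-V)$, we also have $f_a=-\beta hq_a$. Finally, $Nh=\beta r/3$ and $-\beta V/(3h^2)=1-\beta$. Substituting, and writing $B_b=\Gamma_{cbc}$, we find
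\begin{align}
\partial_tE_a^i&=r\Big[-\big(1-\tfrac\beta3\big)\chi E_a^i+\tfrac\beta3\Sigma_{ac}E_c^i\Big],\label{eq:E}\\
\partial_t\kappa_{ab}&=r\Big[(1-\beta)(\delta_{ab}-\chi\kappa_{ab})+\cG_{ab}\Big],\label{eq:kappa}\\
\cG_{ab}&=\tfrac\beta3\Big[D_c\Gamma_{abc}-D_aB_b+\beta D_aq_b+\Gamma*\Gamma+\Gamma*q+\beta\,q*q\Big],\label{eq:G}\\
\partial_t\Gamma_{abc}&=r\Big[-\big(1-\tfrac\beta3\big)\chi\Gamma_{abc}+\tfrac\beta3\big(D_c\kappa_{ab}-D_b\kappa_{ac}+\Sigma*\Gamma+\kappa*q\big)\Big],\label{eq:Gamma}\\
\partial_tq_a&=r\Big[D_a\chi-(2-\beta)\chi q_a+\tfrac\beta3\kappa_{ac}q_c\Big].\label{eq:q}
\end{align}
In these equations the coefficients in $*$ are fixed polynomials in $\beta$. The connection terms in $\nabla K$ involve only $\Sigma$, because the metric is parallel. Equation \eqref{eq:q} follows from $q_a=E_a^i\partial_iu$, \eqref{eq:E} and \eqref{eq:du}. The constraints become
\begin{gather}
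\cR=6-6\chi^2+|\Sigma|^2=-2D_aB_a+\Gamma*\Gamma+\Gamma*q,\label{eq:ham}\\
D_a\kappa_{ab}-3D_b\chi=\kappa*\Gamma+\kappa*q,\label{eq:mom}
\end{gather}
now with constant coefficients in $*$. The trace-free part of \eqref{eq:kappa} and the identity $\partial_t\ell=NK_{cc}$ give the remaining equations in \eqref{eq:ulS} and \eqref{eq:shear}.

\section{Energy estimate for the full system}
\label{app:energy}

We prove Lemma~\ref{lem:energy}. Fix a multi-index $\alpha$ with $|\alpha|=n$, write $\tilde f=\partial^\alpha f$, and let
\[
\mathfrak e=\tilde u^2+|\tilde F|^2+|\tilde\kappa|^2+\tfrac12|\tilde\Gamma|^2+\beta^2|\tilde q|^2 .
\]
Put $\bar\beta=\max_x\beta$ and $Y=(u,\kappa,\Gamma,\bar\beta q,F)$. Then $\|\partial Y\|_{L^\infty}\le c\Lambda$ and $\|\partial^nY\|_{L^2}\le C_n\Lambda\cE_n$. The constants $C_n$ and $d_n$ may increase from line to line.

We need one product estimate. Suppose $l\ge2$, $1\le|\alpha_i|\le n$ and $\sum_i|\alpha_i|=k\in\{n,n+1\}$. Then
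\begin{equation}\label{eq:GN}
\|\partial^{\alpha_1}Y\cdots\partial^{\alpha_l}Y\|_{L^2}\le C_n\Lambda^{d_n}\,\cE_n^{(k-l)/(n-1)} .
\end{equation}
This follows from H\"older's inequality and the Gagliardo-Nirenberg inequality \cite[Ch.~13]{Taylor}
\[
\|\partial^if\|_{L^{2(n-1)/i}}\le C_n\|f\|_{L^\infty}^{1-i/(n-1)}\|\partial^{n-1}f\|_{L^2}^{i/(n-1)},\qquad 1\le i\le n-1,
\]
applied to $f=\partial Y$. Factors with $|\alpha_i|=1$ are bounded in $L^\infty$.

We now apply $\partial^\alpha$ to the evolution equations and compute $\frac12\frac d{dt}\int\mathfrak e$. There are four kinds of terms.

\paragraph{The weights.}
The weight in $F$ contributes $\frac12\bar r|\tilde F|^2$. The weight $\beta^2$ contributes
\[
(\partial_t\ln\beta)\,\beta^2|\tilde q|^2=\Big[2(1-\beta)\chi r+\frac{V'}{\rho-V}\Big]\beta^2|\tilde q|^2\le(cX\bar r+j)\,\mathfrak e .
\]
This is the only place where $V'$ occurs. When $V'\le0$ it has the favorable sign, however large it is.

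\paragraph{Terms containing no $D$.}
In the equations for $u,F,\kappa,\Gamma$, each such term has the form $r\,Q(\beta)\,\mathfrak m$. Here $Q$ is a fixed polynomial and $\mathfrak m$ is a monomial of degree at most two in $(\kappa,\Gamma,\beta q,F)$. Note that each $q$ comes with its own factor of $\beta$. In \eqref{eq:q} and in the constraints each term has at most one $q$. There the factor $\beta$ is supplied after differentiation, by the energy weight or by \eqref{eq:principal} below.

By \eqref{eq:du}, every $u$-derivative of $r\beta^kQ(\beta)$ is $r\beta^k$ times a polynomial in $\beta$. So differentiation preserves this structure.

If all of $\partial^\alpha$ falls on a single field, including $u$ inside a coefficient, the result is bounded pointwise by $c\bar r(1+X)^2\sqrt{\mathfrak e}$. The number and the coefficients of these terms do not depend on $\alpha$, so $c$ is independent of $n$. Every other term has at least two differentiated factors from $Y$. By \eqref{eq:GN} with $k=n$, its $L^2$ norm is at most $C_n\bar r\Lambda^{d_n}\cE_n^{1-1/(n-1)}$.

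\paragraph{Commutators.}
Each term containing $D$ has the factor $E=e^{-\tau/2}F$. Commuting $\partial^\alpha$ through the coefficient and through $D$ produces products of the form \eqref{eq:GN} with $k=n+1$. Their $L^2$ norms are at most $C_n\bar re^{-\tau/2}\Lambda^{d_n}\cE_n$.

\paragraph{Principal terms.}
Since $\Gamma_{abc}=-\Gamma_{acb}$, the terms with $n+1$ derivatives sum to $\frac13r\beta\,\mathcal P$, where
\[
\mathcal P=\tilde\kappa_{ab}\big(D_c\tilde\Gamma_{abc}-D_a\tilde B_b+\beta D_a\tilde q_b\big)+\tilde\Gamma_{abc}D_c\tilde\kappa_{ab}+3\beta\tilde q_aD_a\tilde\chi .
\]
Define $\mathcal J_c=\tilde\kappa_{ab}\tilde\Gamma_{abc}+\tilde\kappa_{cb}(\beta\tilde q_b-\tilde B_b)+3\tilde\chi\tilde B_c$, so that $|\mathcal J|\le c\,\mathfrak e$. The product rule gives
\begin{equation}\label{eq:principal}
\frac{r\beta}3\mathcal P=\frac{r\beta}3\Big[D_c\mathcal J_c-\big(D_a\tilde\kappa_{ab}-3D_b\tilde\chi\big)\big(\beta\tilde q_b-\tilde B_b\big)-3\tilde\chi D_a\tilde B_a-(D_a\beta)\tilde\kappa_{ab}\tilde q_b\Big].
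\end{equation}
We integrate the first term by parts and use $|\partial(r\beta E)|\le c\bar re^{-\tau/2}\Lambda^2$. For the last term we use $|D\beta|\le c\beta e^{-\tau/2}\Lambda^2$. Both contribute at most $c\bar re^{-\tau/2}\Lambda^2\int\mathfrak e$.

In the two middle terms we substitute $\partial^\alpha$ of \eqref{eq:mom} and of \eqref{eq:ham}, respectively. This removes the derivatives of order $n+1$. What remains consists of commutators and terms containing no $D$, both already estimated, multiplied by a factor of size at most $c\sqrt{\mathfrak e}$.

\medskip
Summing over $\alpha$, applying the Cauchy-Schwarz inequality and dividing by $\cE_n$, we obtain
\[
\frac{d\cE_n}{dt}\le\Big[c(1+X)^2\bar r+j+C_n\Lambda^{d_n}e^{-\tau/2}\bar r\Big]\cE_n+C_n\bar r\Lambda^{d_n}\cE_n^{1-1/(n-1)} .
\]
By Young's inequality, the last term is at most $\bar r\cE_n+\bar r\,(C_n\Lambda^{d_n})^{n-1}$. This proves \eqref{eq:energy} with $A_0=c+1$. \qed

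\end{document}
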